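\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cC{\mathcal C}
\def\one{\mathbf 1}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\Gal{\operatorname{Gal}}
\def\Ind{\operatorname{Ind}}
\def\GL{\operatorname{GL}}

\begin{document}

\title{A short proof of the bounds for the Frobenius traces of products of non-CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an abelian variety $A/\Q$ in the $\Q$-isogeny class of a product of $g$ non-CM elliptic curves over $\Q$, no two of which are geometrically isogenous. Under the Generalized Riemann Hypothesis, A.C. Cojocaru and T. Wang showed that the number of primes $p\le x$ at which $A$ has Frobenius trace $t$ is $\ll_A x^{1-1/\kappa}/(\log x)^{1-2/\kappa}$, where $\kappa=3g+1$ if $t=0$ and $\kappa=3g+2$ otherwise. We give a short proof of this theorem. Modulo the square of a prime, the matrices of a given trace split into a small number of cosets of subgroups, and each coset is detected by Hecke characters. The argument needs no Borel subgroups, no Frobenius fields, and no averaging over auxiliary primes. It also recovers their lower bound for the Frobenius trace at almost all primes.
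\end{abstract}

\maketitle

\section{Introduction}

How often does the Frobenius trace of a non-CM elliptic curve over $\Q$ take a prescribed value? S. Lang and H. Trotter \cite{LaTr76} predicted that the number of such primes up to $x$ is asymptotic to a constant multiple of $\sqrt x/\log x$. This note concerns conditional upper bounds in the analogous problem for products of elliptic curves.

Throughout, $E_1,\ldots,E_g$ are elliptic curves over $\Q$ without complex multiplication, no two of which become isogenous over $\overline\Q$, and $A/\Q$ is an abelian variety, of conductor $N_A$, that is $\Q$-isogenous to $E_1\times\cdots\times E_g$. For $p\nmid N_A$, let $a_{1,p}(A)$ be the coefficient of $X^{2g-1}$ in the characteristic polynomial of Frobenius of $A$ at $p$. By isogeny invariance,
\[
a_{1,p}(A)=-\bigl(a_p(E_1)+\cdots+a_p(E_g)\bigr),\qquad\text{where } a_p(E_i):=p+1-|E_i(\F_p)|.
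\]
For $t\in\Z$, put
\[
\pi_A(x,t):=\#\{p\le x:\ p\nmid N_A,\ a_{1,p}(A)=t\}.
\]
The bounds discussed below all assume the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH).

For $g=1$, the first power savings for $\pi_A(x,t)$ are due to J-P. Serre \cite{Se81}, who obtained the exponent $3/4$ for $t=0$. M.R. Murty, V.K. Murty and N. Saradha \cite{MuMuSa88} reached the exponent $4/5$ for $t\neq0$, and D. Zywina \cite{Zy15} sharpened the power of $\log x$ in both cases. For $g=2$ and $t\ne0$, H. Chen, N. Jones and V. Serban \cite{ChJoSe22} obtained the exponent $13/14$. For arbitrary $g$, A.C. Cojocaru and T. Wang \cite{CoWa22a} proved the following.

\begin{theorem}[Cojocaru--Wang]\label{thm1}
Assume GRH. For all sufficiently large $x$ and all $t\in\Z$,
\[
\pi_A(x,t)\ll_A
\begin{cases}
\dfrac{x^{1-\frac1{3g+1}}}{(\log x)^{1-\frac2{3g+1}}}&\text{if } t=0,\\[4mm]
\dfrac{x^{1-\frac1{3g+2}}}{(\log x)^{1-\frac2{3g+2}}}&\text{if } t\neq0.
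\end{cases}
\]
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{thm1}. With little additional work, the same method gives the companion result of \cite{CoWa22a}.

\begin{theorem}[Cojocaru--Wang]\label{thm2}
Assume GRH and let $\varepsilon>0$. The primes $p\nmid N_A$ with $|a_{1,p}(A)|>p^{\frac1{3g+1}-\varepsilon}$ have natural density one.
\end{theorem}

The proof in \cite{CoWa22a}, like those in \cite{MuMuSa88}, \cite{Zy15} and \cite{CoWa22b}, works modulo a prime $\ell$. It applies a refined Chebotarev bound, which saves a square root by a mean square estimate, to an abelian quotient of a Borel subgroup. The Borel subgroup sees only the primes $p$ whose Frobenius eigenvalues modulo $\ell$ all lie in $\F_\ell$. A second argument is therefore needed to find a prime $\ell$ that captures a positive proportion of the relevant $p$. That argument applies the effective Chebotarev Density Theorem to the compositum of the Frobenius fields at each $p$ and averages over $\ell$.

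We work instead modulo $\ell^2$, where $\ell$ is any prime of the right size. The key observation is that the trace is an affine function on each fibre of reduction modulo $\ell$:
\[
\tr\bigl(\gamma(I+\ell X)\bigr)=\tr\gamma+\ell\tr(\gamma X).
\]
Thus the elements in the fibre of $\gamma$ having the same trace as $\gamma$ form a single coset $\gamma U$, and $\gamma$ normalizes the subgroup $U$. Such a coset, whatever its size, contributes essentially $x^{1/2}$ to the error term in the Chebotarev Density Theorem. It then remains only to count the fibres. Apart from basic facts about elliptic curves, we quote only the open image theorem, which \cite{CoWa22a} also uses, and classical properties of Hecke $L$-functions. The Chebotarev estimate that we need is proved in full.

Several ingredients have precedents. The closest is Serre's use of prime power moduli and of subquotients of the Galois group in \cite[Th\'eor\`eme 12]{Se81}, applied to abelian varieties in \cite{CoDaSiSt17}. The saving there is governed by half the dimension of a conjugacy class. Our cosets run across conjugacy classes and save half the dimension of the whole trace hypersurface. Abelian subquotients are used in \cite{MuMuSa88} to avoid Artin's Holomorphy Conjecture. The principle that a coset has unit cost is implicit, under that conjecture, in J. Bella\"iche's theory of Littlewood complexity \cite{Be16}. Smoothing in order to gain a logarithm comes from \cite{Zy15}. Finally, linearization modulo $\ell^2$ is a standard device for exponential sums \cite[Section 12.3]{IwKo04}.

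\medskip
\noindent{\bf General notation.}

$\bullet$ The letters $p$ and $\ell$ are reserved for primes, $\pi(x)$ counts the primes up to $x$, and $\Lambda$ is the von Mangoldt function.

$\bullet$ We write $\one_S$ for the characteristic function of a set $S$ and $d_K$ for the discriminant of a number field $K$. A \emph{linear character} of a finite group is a homomorphism to $\C^\times$.

$\bullet$ Implied constants are absolute unless a subscript indicates otherwise. In particular, none depends on $\ell$ or $t$.

\section{The Chebotarev Density Theorem for unions of cosets}

Let $L/\Q$ be a finite Galois extension with group $G$, and put $M:=2|G|\prod_{p\mid d_L}p$. For each $p\nmid d_L$, fix a Frobenius element $\sigma_p\in G$. Given any function $f:G\to\C$ and $x\ge2$, set
\[
\mu(f):=\frac1{|G|}\sum_{\sigma\in G}f(\sigma),\qquad
f^\natural(\sigma):=\frac1{|G|}\sum_{\tau\in G}f(\tau\sigma\tau^{-1}),
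\]
\[
R(f,x):=\sum_{p\nmid d_L}f^\natural(\sigma_p)\,e^{-p/x}\log p\ -\ \mu(f)\,x .
\]
The remainder $R(f,x)$ is linear in $f$. If $f$ is a class function with values in $[0,1]$, then $f^\natural=f$, and separating the primes $p\le x^{1/2}$ gives
\begin{equation}\label{unsmooth}
\sum_{p\le x,\ p\nmid d_L}f(\sigma_p)\le\pi(x^{1/2})+\frac{2e}{\log x}\bigl(\mu(f)\,x+R(f,x)\bigr).
\end{equation}

We shall use the following classical facts. Let $\chi$ be a linear character of a subgroup $H\le G$ of index $n$, and let $\theta:=\Ind_H^G\chi$. Put $\delta:=1$ if $\chi$ is trivial and $\delta:=0$ otherwise. The Artin $L$-function $L(s,\theta)=L(s,\chi)$ is a Hecke $L$-function of the degree $n$ field $L^H$, so it is holomorphic apart from a pole of order $\delta$ at $s=1$. Its conductor over $\Q$ is at most $M^{2n}$ (apply \cite[Proposition 2.5]{MuMuSa88} to the constituents of $\theta$). By \cite[Lemmas 5.4 and 5.6]{LaOd77}, its non-trivial zeros $\rho$, counted with multiplicity, therefore satisfy
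\begin{align}
\#\{\rho:|\Im\rho-v|\le1\}&\ll n\log\bigl(M(|v|+2)\bigr),\label{zeros}\\
\frac{L'}{L}(s,\chi)+\frac\delta{s-1}-\sum_{|\Im\rho-v|\le1}\frac1{s-\rho}&\ll n\log\bigl(M(|v|+2)\bigr),\label{logder}
\end{align}
for all real $v$ and all $s$ with $\Im s=v$ and $\frac14\le\Re s\le2$.

\begin{lemma}\label{hecke}
Assume GRH. Let $\chi$ be a linear character of a subgroup $H\le G$, extended by zero to $G$. Then $R(\chi,x)\ll x^{1/2}\log M$.
\end{lemma}

\begin{proof}
In the notation above, $\chi^\natural=\theta/n$ and $\mu(\chi)=\delta/n$. The product of the Hecke $L$-functions of the distinct powers of $\chi$ is the Dedekind zeta function of $L^{\ker\chi}$, so every $\rho$ has real part $\frac12$. Write $-\frac{L'}{L}(s,\theta)=\sum_m\Lambda_\theta(m)m^{-s}$. Mellin inversion, followed by a shift of the contour from $\Re s=2$ to $\Re s=\frac14$, gives
\begin{align*}
\sum_{m\ge1}\Lambda_\theta(m)e^{-m/x}
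&=\delta x-\sum_\rho\Gamma(\rho)x^\rho-\frac1{2\pi i}\int_{\Re s=\frac14}\frac{L'}{L}(s,\chi)\Gamma(s)x^s\,ds\\
&=\delta x+O(nx^{1/2}\log M).
\end{align*}
Both the shift and the estimate are justified by \eqref{zeros}, \eqref{logder}, and the exponential decay of $\Gamma$ in vertical strips.

We have $\Lambda_\theta(p)=\theta(\sigma_p)\log p$ for $p\nmid d_L$, and $|\Lambda_\theta(m)|\le n\Lambda(m)$ for all $m$. Hence the primes dividing $d_L$ contribute $O(n\log M)$ to the left side and, by Chebyshev's bound, the proper prime powers contribute $O(nx^{1/2})$. We discard these terms and divide by $n$.
\end{proof}

Call a coset $\gamma U$ of a subgroup $U\le G$ \emph{normalized} if $\gamma U\gamma^{-1}=U$. The subgroup $U$ need not be normal in $G$.

\begin{proposition}\label{cheb}
Assume GRH and let $r\geq 1$. Suppose that $\cC\subseteq G$ is stable under conjugation and is a disjoint union of at most $r$ normalized cosets, possibly of different subgroups. Then, for $x\ge2$,
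\[
\#\{p\le x:\ p\nmid d_L,\ \sigma_p\in\cC\}\ll\frac{|\cC|}{|G|}\cdot\frac{x}{\log x}+r\,\frac{x^{1/2}}{\log x}\log M.
\]
\end{proposition}

\begin{proof}
Let $\gamma U$ be a normalized coset and put $H:=\langle\gamma\rangle U$. Then $H/U$ is cyclic, so
\begin{equation}\label{orth}
\one_{\gamma U}=\frac1{[H:U]}\sum_{\chi}\overline{\chi(\gamma)}\,\chi,
\end{equation}
where $\chi$ runs over the $[H:U]$ linear characters of $H$ that are trivial on $U$, extended by zero to $G$. Lemma \ref{hecke} gives $R(\one_{\gamma U},x)\ll x^{1/2}\log M$. Summing over the cosets, we get $R(\one_\cC,x)\ll rx^{1/2}\log M$, and \eqref{unsmooth} completes the proof.
\end{proof}

\section{Subgroups and cosets in $\GL_2(\Z/\ell^2\Z)^g$}

Fix a prime $\ell$ and an integer $t$. For $q\in\{\ell,\ell^2\}$, define
\begin{align*}
G(q)&:=\{(\gamma_1,\ldots,\gamma_g)\in\GL_2(\Z/q\Z)^g:\ \det\gamma_1=\cdots=\det\gamma_g\},\\
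\cC(q,t)&:=\{\gamma\in G(q):\ \tr\gamma\equiv-t\pmod q\}.
\end{align*}
Here $\gamma=(\gamma_1,\ldots,\gamma_g)$ is viewed as a block diagonal matrix, so that $\tr\gamma=\sum_i\tr\gamma_i$.

\begin{lemma}\label{count}
For $q\in\{\ell,\ell^2\}$, we have $|G(q)|\le(q-1)q^{3g}$ and $|\cC(q,t)|\le4|G(q)|/q$.
\end{lemma}

\begin{proof}
The number of $2\times2$ matrices modulo $q$ with a given unit determinant $d$ is $q^3(1-\ell^{-2})$, which lies between $\frac34q^3$ and $q^3$. This proves the first bound. Among these matrices, those of trace $s$ correspond to the solutions $(a,b,c)$ of $bc=a(s-a)-d$. Each pair $(a,b)$ admits at most $\gcd(b,q)$ values of $c$, so there are at most
\[
q\sum_{b\bmod q}\gcd(b,q)\le q\sum_{m\mid q}m\cdot\frac qm\le3q^2
\]
solutions. Thus, once the common determinant and $\gamma_2,\ldots,\gamma_g$ are fixed, a proportion at most $4/q$ of the choices of $\gamma_1$ gives an element of $\cC(q,t)$.
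\end{proof}

\begin{lemma}\label{cosets}
Put $k:=3g$ if $t\ne0$ and $k:=3g-1$ if $t=0$. Then $\cC(\ell^2,t)$ is a disjoint union of at most $4\ell^k$ normalized cosets in $G(\ell^2)$.
\end{lemma}

\begin{proof}
Write $\cC:=\cC(\ell^2,t)$ and let $N$ be the kernel of the reduction map $G(\ell^2)\to G(\ell)$. For $u,v\in N$ we have $(u-I)(v-I)=0$, that is, $uv-I=(u-I)+(v-I)$. Hence, for each $\gamma\in G(\ell^2)$, the map
\begin{equation}\label{lambda}
\lambda_\gamma:N\longrightarrow\Z/\ell^2\Z,\qquad\lambda_\gamma(u):=\tr\bigl(\gamma(u-I)\bigr)=\tr(\gamma u)-\tr\gamma,
\end{equation}
is a homomorphism. Since $\lambda_\gamma(\gamma u\gamma^{-1})=\lambda_\gamma(u)$, its kernel $U_\gamma$ is normalized by $\gamma$. For $\gamma\in\cC$,
\[
\cC\cap\gamma N=\gamma U_\gamma.
\]
The number of cosets of $N$ that meet $\cC$ is at most $|\cC(\ell,t)|$, which is at most $4(\ell-1)\ell^{3g-1}$ by Lemma \ref{count}. This settles the case $t\neq0$.

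For $t=0$, let $Z$ be the central subgroup of scalar matrices in $G(\ell^2)$. Multiplication by $Z$ preserves $\cC$. So, for $\gamma\in\cC$,
\[
\cC\cap\gamma NZ=\gamma U_\gamma Z,
\]
which is again a normalized coset. The cosets of $NZ$ that meet $\cC$ reduce to distinct orbits for the free action of the scalars $\F_\ell^\times$ on $\cC(\ell,0)$. Their number is therefore at most $|\cC(\ell,0)|/(\ell-1)\le4\ell^{3g-1}$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Setting and basic properties}\label{setting}

By the Weil pairing, the action of $\Gal(\overline\Q/\Q)$ on the torsion points of $E_1,\ldots,E_g$ takes values in the group of $g$-tuples in $\GL_2(\widehat\Z)^g$ with equal determinants. The open image theorem states that, under our hypotheses on the $E_i$, the image is open in this group (see \cite{Se72} for $g=1$ and \cite[Theorem 1.1]{Lo16} for $g\ge2$). Consequently, for every prime $\ell$ that is large enough in terms of $A$, the field
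\[
L:=\Q(E_1[\ell^2],\ldots,E_g[\ell^2])
\]
has Galois group $G(\ell^2)$ over $\Q$. We apply Section 2 to this field. It is unramified outside $\ell N_A$ by \cite[Theorem 1]{SeTa68}, so
\begin{equation}\label{logM}
\log M\le\log(2\ell^{6g+3}N_A)\ll_A\log\ell.
\end{equation}
Moreover, for $p\nmid\ell N_A$,
\begin{equation}\label{trace}
\tr\sigma_p\equiv a_p(E_1)+\cdots+a_p(E_g)\equiv-a_{1,p}(A)\pmod{\ell^2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

Let $k$ be as in Lemma \ref{cosets} and put
\[
y:=\left(\frac{x^{1/2}}{\log x}\right)^{\frac1{k+2}}.
\]
For $x$ large in terms of $A$, Bertrand's postulate provides a prime $\ell\in[y,2y]$, and Subsection \ref{setting} applies to it. By \eqref{trace}, each prime $p\ne\ell$ counted by $\pi_A(x,t)$ has $\sigma_p$ in the conjugation-stable set $\cC(\ell^2,t)$. Proposition \ref{cheb}, together with Lemmas \ref{count} and \ref{cosets} and with \eqref{logM}, yields
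\[
\pi_A(x,t)\ll_A\frac{x}{\ell^2\log x}+\ell^k\,x^{1/2}\,\frac{\log\ell}{\log x}
\ll_A\frac{x}{y^2\log x}+y^kx^{1/2}
=\frac{2\,x^{1-\frac1{k+2}}}{(\log x)^{1-\frac2{k+2}}}.
\]
Since $k+2$ equals $3g+1$ for $t=0$ and $3g+2$ for $t\ne0$, the theorem is proved. \qed

\subsection{Proof of Theorem \ref{thm2}}

We detect small traces with the Fej\'er kernel. For large $x$, put
\[
J:=\lfloor\log x\rfloor,\qquad y:=\left(\frac{x^{1/2}}{(\log x)^2}\right)^{\frac1{3g+1}},
\]
choose a prime $\ell\in[y,2y]$, and let $\omega:=\exp(2\pi i/\ell^2)$. On $G(\ell^2)$, consider the class functions
\[
f_h(\gamma):=\omega^{h\tr\gamma}\quad(h\in\Z),\qquad
f:=\Bigl|\frac1J\sum_{j=1}^Jf_j\Bigr|^2=\frac1{J^2}\sum_{j,j'=1}^Jf_{j-j'}.
\]
Then $0\le f\le1$. As $J\le\ell^2$, Lemma \ref{count} and orthogonality give
\[
\mu(f)\le\frac4{\ell^2}\sum_{a\bmod\ell^2}\Bigl|\frac1J\sum_{j=1}^J\omega^{ja}\Bigr|^2=\frac4J.
\]

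To bound $R(f,x)$, fix $h\in\Z$ and $\gamma\in G(\ell^2)$. With the notation of \eqref{lambda}, put $H:=\langle\gamma\rangle N$. The group $H/U_\gamma$ is abelian, because $N/U_\gamma$ is abelian and is centralized by $\gamma$. Hence $u\mapsto\omega^{h\lambda_\gamma(u)}$ extends from $N$ to a linear character $\psi$ of $H$, and
\[
f_h\one_{\gamma N}=f_h(\gamma)\,\overline{\psi(\gamma)}\,\psi\,\one_{\gamma N}.
\]
Expanding $\one_{\gamma N}$ by \eqref{orth} and applying Lemma \ref{hecke} to the characters $\psi\chi$, we get $R(f_h\one_{\gamma N},x)\ll_Ax^{1/2}\log x$. The subgroup $N$ has at most $\ell^{3g+1}$ cosets, so
\[
R(f,x)\ll_A\ell^{3g+1}x^{1/2}\log x\ll_A\frac{x}{\log x}.
\]

If $p\nmid\ell N_A$ and $|a_{1,p}(A)|\le\ell^2/(6J)$, then \eqref{trace} gives $\Re f_j(\sigma_p)\ge\frac12$ for $1\le j\le J$, and so $f(\sigma_p)\ge\frac14$. We conclude from \eqref{unsmooth} that
\[
\#\Bigl\{p\le x:\ p\nmid N_A,\ |a_{1,p}(A)|\le\frac{\ell^2}{6J}\Bigr\}\ll_A\frac x{(\log x)^2}=o(\pi(x)).
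\]
Finally, $\ell^2/(6J)\ge x^{\frac1{3g+1}}/(6(\log x)^2)$, which exceeds $p^{\frac1{3g+1}-\varepsilon}$ for all $p\le x$ once $x$ is large. \qed

\section{Final remarks}

The exponents in Theorem \ref{thm1} can be explained as follows. Under GRH and Artin's Holomorphy Conjecture, the bound of Proposition \ref{cheb} holds for every conjugation-stable set $\cC$ with $|\cC|^{1/2}$ in place of $r$ (see \cite[Theorem 2.3]{Zy15}). Here $|\cC(\ell^2,t)|\le4\ell^{6g}$, while Lemma \ref{cosets} allows $r=4\ell^{3g}$. So the partition into cosets, combined with the triangle inequality, achieves the square root saving that the holomorphy conjecture would provide. The recent preprint \cite{Pre26} announces proofs of that conjecture and of the extended Riemann hypothesis. We have not verified those claims and make no use of them.

The construction of $U_\gamma$ in \eqref{lambda} is valid in any subgroup of $\GL_n(\Z/\ell^2\Z)$. The particular shape of $A$ enters the proof of Theorem \ref{thm1} only through the two counts in Lemma \ref{count} and, when $t=0$, through the presence of the scalars in the Galois image.

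\end{document}
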